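\documentclass[12pt,twoside]{amsart}

\usepackage{times,a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\V}{{\mathbb V}}

\title[Variance of the hyperbolic GAF zeros]{A short proof of the variance asymptotics for the zeros of the hyperbolic Gaussian analytic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Buckley determined how fast the variance of the number of zeros of the hyperbolic Gaussian analytic function grows in large discs, and discovered a
transition at intensity $L=1/2$. We give a short, self-contained proof of his theorem. It uses the argument principle, one Gaussian regression and one
trigonometric identity, and it gives an explicit error term for $L\ge1$.
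\end{abstract}
\maketitle

\section{Introduction and statement of results}
Let $a_0,a_1,\dots$ be independent standard complex normal variables. The hyperbolic Gaussian analytic function (GAF) of intensity $L>0$ is the series
\[
f_L(z)=\sum_{n=0}^\infty a_n\binom{L+n-1}{n}^{1/2}z^n .
\]
With probability one it is holomorphic in the unit disc $\D$, and
\begin{equation}\label{kernel}
\E\big[f_L(z)\overline{f_L(w)}\big]=(1-z\overline w)^{-L}.
\end{equation}
The automorphisms of $\D$ preserve the law of its zeros; see \cite{HKPV} for background. Let $n_L(r)$ be the number of zeros in the open disc
$\{|z|<r\}$, counted with multiplicity. Our subject is the variance $\V[n_L(r)]$ for $r$ close to $1$.

The corresponding question in the plane was answered by Forrester and Honner \cite{FH}. In the disc, Peres and Vir\'ag \cite{PV} settled the case $L=1$,
where the zeros are determinantal, and Buckley \cite{B} treated every $L$. He starts from the dilogarithm formula for the covariance of the logarithms of
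two Gaussians \cite{SZ,NS}, and reduces the variance to a single integral by Stokes' theorem. He then estimates that integral by cutting it into pieces
adapted to each range of $L$. Later Buckley and Nishry \cite{BN} obtained the terms of the same integral from the Wiener chaos expansion, and reproved
the asymptotics for $L<1/2$ within a wider class of GAFs. The dilogarithm method is also used for strips in \cite{F} and for annuli in \cite{ZG}.

The purpose of this note is to give a simpler proof of the main theorem of \cite{B}, which reads as follows.

\begin{thm}\label{main}
Fix $L>0$ and let $r\to1^-$.

(a) If $L>1/2$, then $\V[n_L(r)]\sim c_L/(1-r)$, where
\[
c_L=\frac{L^2}{2\pi}\int_0^\infty\frac1{(1+x^2)^L-1}\,\frac{x^2}{1+x^2}\,dx
=\frac{L^2}{8\sqrt\pi}\sum_{n=1}^\infty\frac{\Gamma(Ln-\frac12)}{\Gamma(Ln+1)}.
\]
This holds uniformly in $L\ge1$. In fact, for all $L\ge1$ and $0<r<1$,
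\begin{equation}\label{uniform}
\left|\frac{1-r}{c_L}\,\V[n_L(r)]-1\right|\le2(1-r).
\end{equation}

(b) If $L=1/2$, then $\displaystyle\V[n_L(r)]\sim\frac1{8\pi}\,\frac1{1-r}\log\frac1{1-r}$.

(c) If $L<1/2$, then $\displaystyle\V[n_L(r)]\sim\frac{L^2\,\Gamma(\frac12-L)}{4\sqrt\pi\,\Gamma(1-L)}\,\frac1{(1-r)^{2-2L}}$.
\end{thm}

The other two theorems of \cite{B} follow with little extra work. The first lets $L$ vary with $r$.

\begin{thm}\label{joint}
Let $r\to1^-$ and let $L$ tend to the indicated limit, with no relation between the two rates.

(a) If $L\to\infty$, then $\displaystyle\V[n_L(r)]\sim\frac{\zeta(3/2)}{8\sqrt\pi}\,\frac{\sqrt L}{1-r}$.

(b) If $L\to1/2$ with $L\ne1/2$, then $\displaystyle\V[n_L(r)]\sim\frac{1-(1-r)^{2L-1}}{8\pi(2L-1)(1-r)}$.

(c) If $L\to0^+$, then $\displaystyle\V[n_L(r)]\sim\frac{L^2}4\,\frac{(1-r)^{2L-2}}{1-(1-r)^{2L}}$.
\end{thm}

The second gives exact values for $L=1,2$, and we state it for every integer $L$. Throughout the paper
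\begin{equation}\label{defA}
A=\frac{2r}{1-r^2}=\frac1{1-r}-\frac1{1+r}.
\end{equation}

\begin{thm}\label{exact}
If $L$ is a positive integer and $0<r<1$ then, with principal square roots,
\[
\V[n_L(r)]=\frac{L^2A^2}4\bigg(\frac1{\sqrt{1+A^2}}-\frac1L\sum_{\omega^L=1,\ \omega\ne1}\frac{\sqrt{1-\omega}}{\sqrt{1-\omega+A^2}}\bigg).
\]
In particular
\[
\V[n_1(r)]=\frac{r^2}{1-r^4},\qquad
\V[n_2(r)]=\frac{4r^2}{1-r^2}\left(\frac1{1+r^2}-\frac1{2\sqrt{1+r^4}}\right).
\]
\end{thm}

\begin{rems}
1. The bound \eqref{uniform} makes the uniformity in \cite{B} quantitative. Theorem~\ref{joint}(b) combines two one-sided statements of \cite{B}, and
Theorem~\ref{joint}(c) is proved there under the extra hypothesis $L/(1-r)\to\infty$. The formula for $\V[n_1(r)]$ is due to Peres and Vir\'ag \cite{PV}.

2. The integral formula for the variance (Lemma~\ref{formula}) is not new. It is equivalent to the key lemma of \cite{B}, and it is a special case of a
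formula for Gaussian Taylor series proved by Kiro and Nishry \cite[Appendix~A]{KN}. The idea of combining the argument principle with moments of
quotients of Gaussians goes back to Kahane \cite[Chapter~13]{K}; such moments are also computed by Buckley and Feldheim \cite[Lemma~3.1]{BF}. We prove
the formula from scratch. The proof is short because we centre the logarithmic derivative, take no complex conjugates, and use two different radii, so
that no singular integrals occur.

3. The main simplification is in the asymptotic analysis. A single inequality, Lemma~\ref{compare}, replaces the splitting arguments of \cite{B}. It
gives parts (a) and (b) of Theorem~\ref{main}, including the uniformity. Part (c) is dominated convergence.
\end{rems}

Section~\ref{key} contains the proof of the integral formula. We evaluate the integral for integer $L$ in Section~\ref{integers}, and we find its
asymptotics in Section~\ref{asymptotics}. The proof of Theorem~\ref{main} consists of Section~\ref{key} and the first half of Section~\ref{asymptotics}.

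We write $g\sim h$ when $g/h\to1$, and $g\lesssim h$ or $g=O(h)$ when $|g|\le Ch$ for a constant $C$. The $L^p$ norm of a random variable is denoted by
$\|\cdot\|_p$.

\section{The key lemma}\label{key}
By a \emph{Gaussian} we mean a variable $\sum_n b_na_n$ with $\sum_n|b_n|^2<\infty$. Any two Gaussians satisfy $\E[\xi\eta]=0$. Two families of Gaussians
are independent if $\E[\xi\overline\eta]=0$ for every $\xi$ in the first and every $\eta$ in the second.

\begin{lemma}\label{quotient}
Let $X,Y,U,W$ be Gaussians with $\|X\|_2=\|Y\|_2=1$ and $\E[U\overline X]=\E[W\overline Y]=0$. Put $\rho=\E[X\overline Y]$ and
$\sigma=\sqrt{1-|\rho|^2}$, and assume that $\sigma>0$. Then
\[
\E\left|\frac{UW}{XY}\right|\lesssim\frac{\|U\|_2\|W\|_2}\sigma
\qquad\text{and}\qquad
\E\left[\frac{UW}{XY}\right]=\frac{\E[U\overline Y]\,\E[W\overline X]}{\sigma^2},
\]
where the implied constant is absolute.
\end{lemma}

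\begin{proof}
The variable $Y-\overline\rho X$ is independent of $X$ and has variance $\sigma^2$. So the conditional density of $Y$ given $X$ is at most
$1/(\pi\sigma^2)$, and $\E[|Y|^{-3/2}\mid X]\lesssim\sigma^{-3/2}$. Hence $\|1/(XY)\|_{3/2}\lesssim1/\sigma$, and H\"older's inequality with exponents
$6,6,3/2$ gives the bound.

Put $\alpha=\E[U\overline Y]$ and $\beta=\E[W\overline X]$, and write
\[
U=\frac\alpha{\sigma^2}(Y-\overline\rho X)+U',\qquad W=\frac\beta{\sigma^2}(X-\rho Y)+W'.
\]
Both $U'$ and $W'$ are orthogonal to $X$ and $Y$, so $(U',W')$ is independent of $(X,Y)$. Since $\E[U']=\E[W']=\E[U'W']=0$, we get
\[
\E\left[\frac{UW}{XY}\right]=\frac{\alpha\beta}{\sigma^4}\,\E\left[\frac{(Y-\overline\rho X)(X-\rho Y)}{XY}\right]
=\frac{\alpha\beta}{\sigma^4}\,\E\left[1+|\rho|^2-\rho\frac YX-\overline\rho\frac XY\right].
\]
The independence of $Y-\overline\rho X$ and $X$ gives $\E[Y/X]=\overline\rho$, and likewise $\E[X/Y]=\rho$. The last expectation is therefore $\sigma^2$.
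\end{proof}

Define
\[
\varphi_L(x)=\frac1{(1+x^2)^L-1}\,\frac{x^2}{1+x^2},\qquad F_L(A)=A\int_0^{\pi/2}\varphi_L(A\sin t)\,dt,
\]
with $\varphi_L(0)=1/L$. The function $\varphi_L$ is positive, continuous and bounded on $[0,\infty)$, and
\begin{equation}\label{tail}
\varphi_L(x)\sim x^{-2L}\quad\text{as }x\to\infty.
\end{equation}

\begin{lemma}\label{formula}
For $L>0$ and $0<r<1$ we have $\displaystyle\V[n_L(r)]=\frac{L^2}{2\pi}\,A\,F_L(A)$.
\end{lemma}

\begin{proof}
Let $m(r)=Lr^2/(1-r^2)$ and
\[
X_z=(1-|z|^2)^{L/2}f_L(z),\qquad U_z=(1-|z|^2)^{L/2}\big(zf_L'(z)-m(|z|)f_L(z)\big).
\]
Then $\|X_z\|_2=1$, and $\|U_z\|_2$ depends only on $|z|$. Put $\rho(z,w)=\E[X_z\overline{X_w}]$. Applying $z\,\partial/\partial z$ to \eqref{kernel}
gives
\begin{equation}\label{cross}
\E[U_z\overline{X_w}]=L\rho(z,w)\left(\frac{z\overline w}{1-z\overline w}-\frac{|z|^2}{1-|z|^2}\right)
=\frac{L\rho(z,w)\,z(\overline w-\overline z)}{(1-z\overline w)(1-|z|^2)}.
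\end{equation}
Taking $w=z$ shows that $U_z$ is independent of $X_z$. Thus $U_z/X_z$ has mean zero, and $\E|U_z/X_z|$ is a finite constant on the circle $|z|=r$. It
follows that, almost surely, $f_L'/f_L$ is integrable on this circle, and so $f_L$ has no zero there. By the argument principle
\[
n_L(r)-m(r)=\int_0^{2\pi}\frac{U_z}{X_z}\,\frac{d\theta}{2\pi},\qquad z=re^{i\theta}.
\]
In particular $\E[n_L(r)]=m(r)$.

Now let $0<s<r$, $w=se^{i\psi}$ and $x=|z-w|/\sqrt{(1-r^2)(1-s^2)}$. The identity $|1-z\overline w|^2=(1-r^2)(1-s^2)+|z-w|^2$ gives
\[
|\rho(z,w)|^2=(1+x^2)^{-L},\qquad\frac{|z-w|^2}{|1-z\overline w|^2}=\frac{x^2}{1+x^2}.
\]
Since $x\ge r-s$, the correlation $|\rho(z,w)|$ is bounded away from $1$. Lemma~\ref{quotient}, applied to $(X_z,X_w,U_z,U_w)$, therefore justifies the
use of Fubini's theorem, and with \eqref{cross} it yields
\[
\E[n_L(r)n_L(s)]-m(r)m(s)=\frac{L^2}{(1-r^2)(1-s^2)}\int_0^{2\pi}\!\!\int_0^{2\pi}zw\,\frac{\overline w-\overline z}{z-w}\,\varphi_L(x)\,
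\frac{d\theta}{2\pi}\frac{d\psi}{2\pi}.
\]
Let $s$ increase to $r$. The left-hand side tends to $\V[n_L(r)]$ by monotone convergence. The integrand on the right is uniformly bounded. For
$\theta\ne\psi$ it tends to $r^2\varphi_L(A|\sin\frac{\theta-\psi}2|)$, because $zw(\overline w-\overline z)=r^2(z-w)$ when $|z|=|w|=r$. Hence
\[
\V[n_L(r)]=\frac{L^2A^2}4\cdot\frac2\pi\int_0^{\pi/2}\varphi_L(A\sin t)\,dt.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{exact}}\label{integers}
For integer $L$, partial fractions in $u=1+x^2$ give
\[
\varphi_L(x)=\frac{u-1}{u(u^L-1)}=\frac1{1+x^2}-\frac1L\sum_{\omega^L=1,\ \omega\ne1}\frac{1-\omega}{1-\omega+x^2}.
\]
Insert this into Lemma~\ref{formula} and use the elementary integral
\[
\frac2\pi\int_0^{\pi/2}\frac{dt}{b+A^2\sin^2t}=\frac1{\sqrt b\,\sqrt{b+A^2}},
\]
which extends from $b>0$ to $\operatorname{Re}b>0$ by analytic continuation. This proves the general formula. The two special cases follow from
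$\sqrt{1+A^2}=(1+r^2)/(1-r^2)$ and $\sqrt{2+A^2}=\sqrt{2(1+r^4)}/(1-r^2)$.\qed

\section{Proof of Theorems \ref{main} and \ref{joint}}\label{asymptotics}
By \eqref{defA} we have $0<\frac1{1-r}-A<1$, so in view of Lemma~\ref{formula} our task is to estimate $F_L(A)$ for large $A$. We compare it with
\[
\Phi_L(A)=\int_0^A\varphi_L(x)\,dx.
\]

\begin{lemma}\label{compare}
For all $L>0$ and $A>0$,
\[
0\le F_L(A)-\Phi_L(A)\le\frac1A\max_{0\le x\le A}x^2\varphi_L(x).
\]
\end{lemma}

\begin{proof}
Substitute $x=A\sin t$ in $\Phi_L(A)$ and use $1-\cos t=\sin^2t/(1+\cos t)$. This gives
\[
F_L(A)-\Phi_L(A)=\frac1A\int_0^{\pi/2}(A\sin t)^2\varphi_L(A\sin t)\,\frac{dt}{1+\cos t},
\]
and $\int_0^{\pi/2}dt/(1+\cos t)=\tan(\pi/4)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For fixed $L$, Lemma~\ref{compare} and \eqref{tail} give
\[
F_L(A)=\Phi_L(A)+O(A^{-1}+A^{1-2L}).
\]

(a) If $L>1/2$, then $F_L(A)\to\Phi_L(\infty)<\infty$. This is the claim, with $c_L=L^2\Phi_L(\infty)/(2\pi)$. To obtain the series for $c_L$, expand
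$\varphi_L(x)=\sum_{n\ge1}x^2(1+x^2)^{-Ln-1}$ and use the Beta integral
\[
\int_0^\infty\frac{x^2\,dx}{(1+x^2)^{Ln+1}}=\frac12B\Big(\frac32,Ln-\frac12\Big)=\frac{\sqrt\pi}4\,\frac{\Gamma(Ln-\frac12)}{\Gamma(Ln+1)}.
\]

Now let $L\ge1$. Since $u\mapsto u^L$ is convex, $(1+x^2)\varphi_L(x)=x^2/((1+x^2)^L-1)$ is non-increasing. Therefore, for every $x>0$,
\[
\Phi_L(\infty)\ge(1+x^2)\varphi_L(x)\int_0^x\frac{dy}{1+y^2}\ge x^2\varphi_L(x),
\]
where we used $\arctan x\ge\sin^2(\arctan x)=x^2/(1+x^2)$. Integrating this bound over $(A,\infty)$ after dividing by $x^2$, we see that
$\Phi_L(\infty)-\Phi_L(A)$ lies in $[0,\Phi_L(\infty)/A]$. By Lemma~\ref{compare}, so does $F_L(A)-\Phi_L(A)$. Hence
$|F_L(A)-\Phi_L(\infty)|\le\Phi_L(\infty)/A$, that is, $|\V[n_L(r)]-c_LA|\le c_L$. As $|A-\frac1{1-r}|<1$, this proves \eqref{uniform}.

(b) If $L=1/2$, then $F_L(A)=\Phi_L(A)+O(1)\sim\log A$ by \eqref{tail}, and so $\V[n_L(r)]\sim A\log A/(8\pi)$.

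(c) If $L<1/2$, then $(\sin t)^{-2L}$ is integrable on $(0,\pi/2)$. The function $x^{2L}\varphi_L(x)$ is bounded and tends to $1$ at infinity, so by
dominated convergence
\begin{equation}\label{small}
A^{2L-1}F_L(A)=\int_0^{\pi/2}A^{2L}\varphi_L(A\sin t)\,dt\longrightarrow\int_0^{\pi/2}\frac{dt}{(\sin t)^{2L}}
=\frac{\sqrt\pi\,\Gamma(\frac12-L)}{2\,\Gamma(1-L)}.
\end{equation}
Multiplying by $L^2A^{2-2L}/(2\pi)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
(a) We have $\Gamma(y-\frac12)/\Gamma(y+1)\sim y^{-3/2}$ as $y\to\infty$. The series for $c_L$ then gives $c_L\sim\zeta(3/2)\sqrt L/(8\sqrt\pi)$, and we
apply \eqref{uniform}.

(b) Uniformly in $1/3\le L\le2/3$, the function $\varphi_L$ is bounded on $[0,1]$ and equals $x^{-2L}+O(x^{-4L})$ on $[1,\infty)$. For $A\ge1$,
Lemma~\ref{compare} therefore gives
\[
F_L(A)=\int_1^Ax^{-2L}\,dx+O\big(\max(1,A^{1-2L})\big)
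\]
with an absolute constant. Substituting $x\mapsto A/x$ when $L<1/2$, we see that
\[
\int_1^Ax^{-2L}\,dx=\max(1,A^{1-2L})\int_1^Ax^{-1-|2L-1|}\,dx.
\]
The last integral tends to infinity as $L\to1/2$ and $A\to\infty$, by Fatou's lemma. So the error term is negligible. Replacing the upper limit $A$ by
$1/(1-r)$ changes the main term by less than $1$, and thus
\[
F_L(A)\sim\int_1^{1/(1-r)}x^{-2L}\,dx=\frac{1-(1-r)^{2L-1}}{2L-1}.
\]

(c) Fix $0<M<1/2$ and let $L\le M$. The function $\varphi_L$ decreases, since $\varphi_L=(1-y)/(y^{-L}-1)$ with $y=1/(1+x^2)$, and $y^{-L}$ is convex.
The quotient $\varphi_L/\varphi_M$ is non-decreasing, since it equals $(v-1)/(v^{L/M}-1)$ with $v=(1+x^2)^M$, and $v^{L/M}$ is concave. Consequently
\[
1\le\frac2\pi\int_0^{\pi/2}\frac{\varphi_L(A\sin t)}{\varphi_L(A)}\,dt\le\frac2\pi\int_0^{\pi/2}\frac{\varphi_M(A\sin t)}{\varphi_M(A)}\,dt.
\]
By \eqref{tail} and \eqref{small}, the right-hand side tends to $\frac2\pi\int_0^{\pi/2}(\sin t)^{-2M}dt$ as $A\to\infty$. This limit is arbitrarily
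close to $1$ for small $M$. Hence, as $L\to0^+$ and $r\to1^-$,
\[
\V[n_L(r)]\sim\frac{L^2A^2}4\varphi_L(A)\sim\frac{L^2}{4(1-r)^2}\,\frac1{(1+A^2)^L-1}.
\]
Finally put $u=1+A^2$ and $v=(1-r)^{-2}$. By concavity, $(u^L-1)/(v^L-1)$ lies between $1$ and $(u-1)/(v-1)$, and the latter tends to $1$. We may
therefore replace $(1+A^2)^L$ by $(1-r)^{-2L}$, which gives the stated formula.
\end{proof}

\end{document}
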